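\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\core}{\operatorname{core}}

\begin{document}

\title{The Approximability Threshold of Minimum $k$-Connected $m$-Fold Dominating Set Is $m=k-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fault-tolerant virtual backbone of a wireless sensor network is commonly modeled by a $(k,m)$-CDS, a node set which induces a $k$-connected subgraph and supplies $m$ neighbors to every remaining node. Logarithmic approximations for the minimum $(k,m)$-CDS are known when $m\geq k$. For $m<k$ in a general graph, a nontrivial ratio has been available only for the pair $(2,1)$. This paper determines for which pairs a logarithmic ratio is possible. For $m=k-1$ and $m=k-2$, we give a Las Vegas algorithm with performance ratio $O(k\log n)$, where $n$ is the number of nodes. Its expected running time is polynomial even if $k$ is part of the input, and for fixed $k$ the ratio is optimal up to a constant factor. For every fixed pair with $1\leq m\leq k-3$, we show that approximation within $2^{\log^{1-\varepsilon}n}$ is NP-hard.
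\end{abstract}

\section{Introduction}

The sensors of a wireless network run on batteries and share a radio channel, so one does not want all of them to relay every message. A standard remedy is to appoint a small set of relays, called a {\em virtual backbone} \cite{Ephremides}. In the graph $G=(V,E)$ of the network, a backbone should be a {\em connected dominating set} (CDS): it should induce a connected subgraph and be adjacent to every other node.

Relays may fail, which led Dai and Wu \cite{Dai} to ask for redundancy. Let $k$ and $m$ be positive integers. A set $C\subseteq V$ is {\em $m$-dominating} if each node outside $C$ has $m$ or more neighbors in $C$. It is a {\em $(k,m)$-CDS} if, in addition, the induced subgraph $G[C]$ is $k$-connected. The problem is to find a $(k,m)$-CDS with the fewest nodes.

The parameter $k$ protects the backbone as a whole, while $m$ protects the access of a single sensor. It is therefore natural to ask for $k>m$, but this is where the usual methods stop working. If $m\geq k$, every superset of a $(k,m)$-CDS is a $(k,m)$-CDS, so one may choose a dominating set first and connect it afterwards. If $m<k$, a node added to repair a separator may have fewer than $k$ neighbors in the backbone, and then needs repair itself. One badly chosen dominator can start an arbitrarily long chain of repairs.

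\subsection{Related Works}

Guha and Khuller \cite{Guha} approximated the minimum CDS within $\ln\Delta+O(1)$, where $\Delta$ is the maximum degree, and showed that the problem is as hard as set cover. Zhang, Zhou, Huang and Du \cite{Zhang}, whose paper is our starting point, obtained ratio $O(k\ln\Delta)$ for all fixed $m\geq k$ by raising the connectivity one unit at a time. For $m\geq k$ with node weights, Nutov obtained $O(k^2\log n)$ \cite{Nutov18} and then $O(k\log n)$ \cite{Nutov20}. Ratios independent of $n$ are known for $m\geq k$ in unit disk graphs \cite{Fukunaga,Nutov20}.

Much less is known for $m<k$. Wang {\it et al.} \cite{Wang} gave a constant ratio for unit disk graphs with $k\leq3$. In general graphs, Belgi and Nutov \cite{Belgi} obtained $\tilde O(\log^2n)$ for the $2$-{\em edge}-connected dominating set, and Nutov \cite{Nutov2} obtained $\tilde O(\log^4n)$ for the $(2,1)$-CDS. Both use random spanning trees of low stretch. We know of no nontrivial ratio in general graphs for any pair with $k\geq3$ and $m<k$. On the negative side, Amini {\it et al.} \cite{Amini} ruled out constant ratios for the related problem of finding a smallest subgraph of minimum degree three. Table \ref{tab} gives an overview.

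\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|}
\hline
$(k,m)$ & ratio & reference\\ \hline
$(1,1)$ & $\ln\Delta+O(1)$ & \cite{Guha}\\ \hline
$m\geq k$ & $(2k-1)(2+\ln(\Delta+m-2))$ & \cite{Zhang}\\ \hline
$m\geq k$, weighted & $O(k\log n)$ & \cite{Nutov20}\\ \hline
$(2,1)$ & $\tilde O(\log^4n)$ in expectation & \cite{Nutov2}\\ \hline
$m\in\{k-1,k-2\}$ & $O(k\log n)$ & Theorem \ref{main}\\ \hline
$m\leq k-3$ & NP-hard within $2^{\log^{1-\varepsilon}n}$ & Theorem \ref{hard}\\ \hline
\end{tabular}
\vskip 0.2cm
\caption{Minimum $(k,m)$-CDS in general graphs.}\label{tab}
\end{table}

\subsection{Our Contribution}

We show that the boundary of logarithmic approximability lies at $m=k-2$. For $m\in\{k-1,k-2\}$ we obtain ratio $O(k\log n)$ in expected polynomial time. In particular, a smallest $3$-connected dominating set can be approximated within $O(\log n)$. For fixed $m\leq k-3$, no polylogarithmic ratio is possible unless $\mathrm P=\mathrm{NP}$. Together with \cite{Zhang}, this classifies all fixed pairs $(k,m)$.

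The algorithm rests on two ideas. The first deals with chains of repairs. Given a $(k-2)$-dominating set, we construct a polynomial-size list of {\em pieces}, which are node sets that can be added without any further repair. We prove that the part of an optimal solution outside the given set can be replaced by pieces at a constant loss. The reason is, roughly, that a long chain either has no neighbors beyond those of a canonical shortest walk, or forms with that walk a cycle at which the chain can be ended.

The second idea deals with badly chosen dominators. The algorithm keeps an estimate of the optimal solution and chooses its dominators from this estimate. If they turn out to be too expensive to connect, linear programming duality yields an inequality that corrects the estimate. This follows the round-or-cut approach of Carr {\it et al.} \cite{Carr}, with the perceptron rule \cite{Novikoff} making the corrections.

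Section \ref{pre} collects preliminary results. Section \ref{algo} develops the algorithm, Section \ref{lower} proves the lower bounds, and Section \ref{con} concludes.

\section{Preliminary Results}\label{pre}

For $Y\subseteq V$, let $N(Y)$ be the set of nodes outside $Y$ with a neighbor in $Y$, and let $N_C(Y)=N(Y)\cap C$. A {\em separator} of a graph is a node set whose removal leaves at least two components. A $k$-connected graph has more than $k$ nodes, so we assume $k<n$. Components of a node set are those of the subgraph it induces. A node set is {\em small} if it has at most $k-1$ nodes.

\begin{definition}[supported set]
A set $X\subseteq V\setminus W$ is {\em $W$-supported} if, for every small set $Z$, every node of $X\setminus Z$ has a path to $W\setminus Z$ in $G[W\cup X]-Z$.
\end{definition}

Thus adding a $W$-supported set to $W$ never increases the number of components left by the removal of a small set.

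\begin{lemma}\label{supp}
$(i)$ $X$ is $W$-supported if and only if $|N_{W\cup X}(Y)|\geq k$ for every nonempty $Y\subseteq X$.

$(ii)$ Unions and components of $W$-supported sets are $W$-supported. If $X$ is $W$-supported and $X'$ is $(W\cup X)$-supported, then $X\cup X'$ is $W$-supported.

$(iii)$ Suppose $G[O]$ is $k$-connected. If $|O\cap W|\geq k$ or $W$ is $k$-dominating, then $O\setminus W$ is $W$-supported.
\end{lemma}
\begin{proof}
If $N_{W\cup X}(Y)$ is small, its removal cuts $Y$ off from $W$. Conversely, a component $Y$ of $G[W\cup X]-Z$ that misses $W$ has $N_{W\cup X}(Y)\subseteq Z$. This proves $(i)$, and $(ii)$ follows from the definition. For $(iii)$, let $Z$ be small. In the first case $O\setminus Z$ is connected and meets $W$. In the second, every node outside $W$ has a neighbor in $W\setminus Z$.
\end{proof}

\begin{definition}[cut]
A {\em cut} of a node set $S$ is a partition $(U,Z,U')$ of $S$ such that $Z$ is small, $U$ and $U'$ are nonempty, and no edge joins $U$ to $U'$. A set $X\subseteq V\setminus S$ {\em crosses} the cut if some component of $X$ has neighbors in both $U$ and $U'$.
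\end{definition}

\begin{lemma}\label{attach}
Let $O$ be a $(k,m)$-CDS and let $(U,Z,U')$ be a cut of $S$. Call a node of $U\cup U'$ {\em attached} if it lies in $O\setminus Z$ or has a neighbor there. If both $U$ and $U'$ contain attached nodes, then $O\setminus S$ crosses the cut. A node of $U\cup U'$ that is not attached lies outside $O$ and has at least $m$ neighbors in $O\cap Z$.
\end{lemma}
\begin{proof}
Since $O\setminus Z$ is connected, attached nodes on both sides give a path from $U$ to $U'$ with inner nodes in $O\setminus Z$. A shortest such path has at least one inner node, and none in $S$. The last assertion holds because $O$ is $m$-dominating.
\end{proof}

We also need to count separators of nearly minimum size. Those of minimum size were counted, more sharply, by Kanevsky \cite{Kanevsky}. The next lemma serves only to save a factor $\log k$ in the ratio.

\begin{lemma}\label{count}
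Let $\ell,j\geq0$ be integers, and let $F$ be a graph with at most $n$ nodes and no separator of size less than $\ell$. Then $F$ has at most $2^\ell n^{O(1+j+\ell^{2/3})}$ separators of size at most $\ell+j$.
\end{lemma}
\begin{proof}
The bound is trivial if $\ell\leq2j$, so assume $\ell>2j$. Fix $\ell$ internally disjoint paths between each pair of nonadjacent nodes. Suppose $Z$ separates $u$ from $v$ and $|Z|\leq\ell+j$. Each of the $\ell$ paths between $u$ and $v$ meets $Z$, and at most $j$ of them meet it more than once. Call the other paths {\em tracks}, let $t\leq\ell$ be their number, and let $Z_1$ be the set of nodes of $Z$ on no track. Then $|Z_1|\leq2j$, and the tracks are determined by $u,v,Z_1$. There are $n^{O(1+j)}$ choices for these data. Fix one and put $F'=F-Z_1$.

Number the nodes of each track from $u$ to $v$. A vector $q$ of inner positions, one per track, describes a set $Z_q$. Every other node of a track is {\em before} or {\em after} $Z_q$. Let $\mathcal L$ consist of the vectors $q$ for which $Z_q$ separates $u$ from $v$ in $F'$. Equivalently, no path of $F'$ without inner nodes on tracks leads from a node before $Z_q$ to a node after $Z_q$. This shows the familiar fact that $\mathcal L$ is closed under coordinatewise minimum and maximum. Write $Z\setminus Z_1=Z_p$ with $p\in\mathcal L$.

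For each $i$ such that some $q\in\mathcal L$ has $q\leq p$ and $q_i\leq p_i-2$, let $r^i$ be the largest such $q$, and put $D_i=\{h:r^i_h<p_h\}$. Suppose a set $J$ of tracks meets every $D_i$, and let $q$ be the least vector of $\mathcal L$ that agrees with $p$ on $J$. If $q_i\leq p_i-2$, then $q\leq r^i$, so $D_i$ would miss $J$. Hence $p-q\in\{0,1\}^t$, and $p$ is determined by the nodes of $Z_p$ on the tracks in $J$ together with $t$ bits. It remains to find such a $J$ of size $O(j+\ell^{2/3})$.

The sets with $|D_i|>\sqrt\ell$ can be hit greedily by $1+\sqrt\ell\ln\ell$ tracks. Among the remaining sets, if there are any, take a maximal disjoint family $\{D_i:i\in I\}$. Its union meets all of them. To bound this union, fix $i\in I$, let $w$ be the node in position $p_i-1$ on track $i$, and let $\Omega$ be the component of $w$ in $F'-(Z_p\cup Z_{r^i})$. Since $w$ is after $Z_{r^i}$, no node of $\Omega$ is before $Z_{r^i}$.

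Let $i'\in I\setminus\{i\}$, and let $z\in Z_p$ lie on a track in $D_{i'}$. Then $w$ is before $Z_{r^{i'}}$ and $z$ is after it. If $z$ had a neighbor in $\Omega$, then $\Omega$ would contain a node of $Z_{r^{i'}}\setminus Z_p$. That node lies on a track in $D_{i'}$, where $r^i$ agrees with $p$, so it is before $Z_{r^i}$. This is impossible. The neighbors of $\Omega$ in $F$ separate $w$ from $u$, and therefore
\[
\ell\leq|Z_1|+t+|D_i|-\sum_{i'\in I\setminus\{i\}}|D_{i'}|.
\]
It follows that the union has at most $2j+2\sqrt\ell$ elements.
\end{proof}

\section{Algorithm and Its Analysis}\label{algo}

\subsection{Outline of the Algorithm}

Throughout this section $m\geq1$ and $m\in\{k-2,k-1\}$. All hidden constants are absolute. The algorithm tries every value $\tau$ for the size of an optimal solution.

Section \ref{pieces} constructs the pieces. Section \ref{connect} uses them either to make a given set $k$-connected, or to find cuts which every small solution is unlikely to cross. Section \ref{learn} uses such cuts to choose a better set, assuming that $k+1$ nodes of an optimal solution are known. Section \ref{roots} removes this assumption.

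\subsection{Replacing a Supported Set by Pieces}\label{pieces}

Fix a $(k-2)$-dominating set $W$ and put $B=V\setminus W$. The {\em colors} of $Y\subseteq B$ are the elements of $\Gamma(Y)=N_W(Y)$. For a walk $\alpha$ in $G[B]$, we write $V(\alpha)$ for its node set and $\Gamma(\alpha)$ for its colors. Every node of $B$ has at least $k-2$ colors. A nonempty set $Y$ is {\em plain} if $|\Gamma(Y)|=k-2$, in which case all its nodes have the same colors.

\subsubsection{Taut Sets and Reduced Walks}

A {\em loose part} of $X\subseteq B$ is a plain set $Y\subseteq X$ with $|N_X(Y)|\leq1$. The set $X$ is {\em taut} if it has no loose part.

\begin{lemma}\label{taut}
$(i)$ If a loose part $Y$ of $X$ meets $X'\subseteq X$, then $Y\cap X'$ is a loose part of $X'$. Hence unions of taut sets are taut. The largest taut subset of $X$, denoted $\core(X)$, can be computed in polynomial time.

$(ii)$ Every component of a taut set is taut and has at least $k-1$ colors.

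$(iii)$ If $X$ is taut and $P$ is a path of $G[B]$ with both ends in $X$, then $X\cup V(P)$ is taut.

$(iv)$ A nonempty connected set $X\subseteq B$ is $W$-supported if and only if it is taut and has at least $k$ colors.
\end{lemma}
\begin{proof}
$(i)$ We have $N_{X'}(Y\cap X')\subseteq N_X(Y)$. So no taut subset of $X$ meets a loose part, and $\core(X)$ is obtained by repeatedly deleting loose parts. It suffices to look for them among the components of $X$ and of the sets $X\setminus\{v\}$.

$(ii)$ A loose part of a component, or a plain component, would be a loose part of the whole set.

$(iii)$ A loose part of $X\cup V(P)$ misses $X$ by $(i)$. Following $P$ in both directions from one of its nodes gives two distinct neighbors, a contradiction.

$(iv)$ We have $|N_{W\cup X}(Y)|=|\Gamma(Y)|+|N_X(Y)|$. For a nonempty proper subset $Y$ of $X$, the two terms are at least $k-2$ and $1$. Their sum is less than $k$ exactly when $Y$ is loose. Now apply Lemma \ref{supp}$(i)$.
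\end{proof}

A walk $v_0v_1\ldots v_t$ in $G[B]$ is {\em reduced} if there are no indices $i<j-1$ such that $v_i=v_j$ and $\{v_{i+1},\ldots,v_{j-1}\}$ is plain. Subwalks and reversals of reduced walks are reduced. An edge $uv$ of $G[B]$ is a {\em border edge} if $\{u,v\}$ is not plain. Edges of walks are taken with their direction.

A {\em link} is a reduced walk whose first and last edges are border edges. It may consist of one edge. Its {\em length} $\|\alpha\|$ is its number of edges minus one. If the last edge of $\alpha$ is the first edge of $\beta$, then $\alpha\beta$ is the walk obtained by identifying these two edges.

\begin{lemma}\label{walk}
$(i)$ If $Y$ is a loose part of $X$, then a reduced walk in $G[X]$ with both ends outside $Y$ avoids $Y$.

$(ii)$ If $\alpha$ and $\beta$ are links and $\alpha\beta$ is defined, then it is a link of length $\|\alpha\|+\|\beta\|$.

$(iii)$ A shortest link with given first edge $e$ and last edge $f$ can be found in polynomial time, if one exists.
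\end{lemma}
\begin{proof}
$(i)$ A maximal stretch of the walk in $Y$ would be preceded and followed by the only node of $N_X(Y)$.

$(ii)$ A forbidden pair of indices lying within neither walk would have both ends of the common border edge strictly between them. These two nodes do not lie in a plain set.

$(iii)$ Consider a walk $p,a,\ldots,b,q$ in which the first and last edges are distinct occurrences of border edges and no other edge is a border edge. Its inner part $a,\ldots,b$ is either a single node that is not plain, or a walk in a plain set. In the first case the walk is a link. In the second it is a link exactly when the inner part is a path and $p\neq q$. Shortest such {\em elementary} links are found by breadth-first search. By $(ii)$, the links of positive length are exactly the products of elementary links. So the task is a shortest path problem on the directed border edges.
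\end{proof}

Fix one shortest link $\pi(e,f)$ for every pair $e,f$ that has a link, and call these links {\em canonical}. A {\em basic piece} is either a single node that is not plain, or a component of $\core(A)$, where $A$ is the union of the node sets of at most $15$ canonical links. Basic pieces are connected and taut, and they can be listed in polynomial time.

\subsubsection{Touring a Taut Set}

A {\em tour} is a link of positive length whose first and last edges coincide. The next lemma is a colored relative of Sabidussi's theorem on tracing a graph without backtracking \cite{Sabidussi}.

\begin{lemma}\label{tour}
Let $K\subseteq B$ be connected and taut, with $|K|\geq2$. Then $G[K]$ contains tours of total length at most $6|K|$ which together have all the colors of $K$.
\end{lemma}
\begin{proof}
Delete the border edges from $G[K]$ and call the resulting components {\em zones}. A zone is a plain set or a single node that is not plain. As $K$ is taut, every plain zone has at least two neighbors in $K$, and there are at least two zones.

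We construct closed walks of total length at most $6|K|$ with the following properties. Every zone is visited, every walk uses a border edge, and every maximal stay in a plain zone is preceded and followed by distinct nodes. This suffices: after each stay is shortened to a path, each walk is a cyclic product of elementary links, and gives a tour.

Suppose there are exactly two zones. If neither is plain, walk back and forth along the edge between them. Otherwise both are plain, and each has two neighbors in the other. No single node meets all the edges between them, so two of these edges are disjoint by K\H{o}nig's theorem. Take a cycle that changes zones at these two edges only.

Suppose there are at least three zones. A {\em leaf} is a plain zone adjacent to only one other zone, its {\em host}. A host is not a leaf. For each leaf, choose a path with two distinct ends in the host and nonempty interior in the leaf. Let each non-leaf zone select two adjacent zones, or one if it has only one. For each pair of non-leaf zones of which one selected the other, put one edge joining them into a set $J$. Then $|J|\leq2|K|$. The {\em items} of a non-leaf zone are its incident edges in $J$ and the paths of its leaves. Different items lead to different zones. Every non-leaf zone has an item, and a plain one has at least two.

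For each non-leaf zone $M$, take a spanning tree of $M$ and add the paths of its leaves. All nodes of odd degree lie in $M$, and every even set of nodes of a tree is the set of odd-degree nodes of some subset of its edges. So doubling suitable tree edges gives a connected Eulerian multigraph. Take an Euler circuit $\theta_M$, which is trivial if $|M|=1$. It traverses each leaf path once, in one stretch. Mark each edge of $J$ incident to $M$ at one visit of $\theta_M$ to its endpoint, ordering marks at the same visit arbitrarily. The items of $M$ are now cyclically ordered.

Follow a circuit until a mark is met, traverse the marked edge, and resume the circuit of the other zone just after its mark for that edge. This rule permutes the stretches between consecutive marks, and so produces closed walks. A circuit without marks is kept as it is. Every edge of a circuit is used once and every edge of $J$ twice, so the total length is at most $2|K|+4|K|$. A stay in a leaf lies between the two ends of its path. A stay in a plain non-leaf zone lies between two different items, so it is preceded and followed by nodes of different zones.
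\end{proof}

\subsubsection{Cutting a Tour}

Two walks with the same ends but different colors provide a place where a chain can be ended.

\begin{lemma}\label{cap}
Let $\alpha,\beta$ be reduced walks with the same first edge $pa$ and the same last node, and suppose $\Gamma(\alpha)\neq\Gamma(\beta)$. Then there is a set $C$ with $\{p,a\}\subseteq C\subseteq V(\alpha)\cup V(\beta)$ such that every loose part of $C$ contains $p$.
\end{lemma}
\begin{proof}
We shorten the two walks from the end, keeping their last nodes equal and their color sets different. Let $C$ be the union of their current node sets, and suppose that a loose part $Y$ of $C$ misses $p$. By Lemma \ref{walk}$(i)$, a walk that enters $Y$ never leaves it. One of the walks meets $Y$, so both end in $Y$, and both enter $Y$ from the only node of $N_C(Y)$. Cut off the two final stretches in $Y$. Each has color set exactly $\Gamma(Y)$, so the shortened walks still have different color sets. They also have the same last node.

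When no such $Y$ remains, the walks are not both trivial, because their color sets differ. Hence $C$ contains $p$ and $a$.
\end{proof}

\begin{lemma}\label{cutting}
For every tour $\omega$ there are basic pieces of total size at most $30\|\omega\|$, each meeting $V(\omega)$, which together have all the colors of $\omega$.
\end{lemma}
\begin{proof}
Let $e_0,e_1,\ldots,e_r=e_0$ be the successive border edges of $\omega$. Consecutive ones are different, since their starting nodes do not coincide. Let $\omega[i,j]$ be the sublink from $e_i$ to $e_j$. Call $[i,j]$ {\em regular} if $\Gamma(\omega[i,j])\subseteq\Gamma(\pi(e_i,e_j))$. Both $[i,i]$ and $[i,i+1]$ are regular, because all their colors occur at the ends of their border edges.

Define $0=i_0<i_1<\cdots<i_h=r$ by letting $i_t$ be the least $j>i_{t-1}$ for which $[i_{t-1},j]$ is not regular, or $r$ if there is no such $j$. Put $\lambda_t=\|\omega[i_{t-1},i_t]\|\geq1$ and
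\[
\alpha_t=\pi(e_{i_{t-1}},e_{i_t-1})\,\pi(e_{i_t-1},e_{i_t}),\qquad \beta_t=\pi(e_{i_{t-1}},e_{i_t}).
\]
Both links have length at most $\lambda_t$, hence at most $3\lambda_t$ nodes. The link $\alpha_t$ has positive length and has all the colors of $\omega[i_{t-1},i_t]$. Consequently $\Gamma(\alpha_t)\neq\Gamma(\beta_t)$ for $1\leq t<h$. Extend the indices periodically modulo $h$, and let
\[
A_t=\bigcup_{s=t-2}^{t+2}\bigl(V(\alpha_s)\cup V(\beta_s)\bigr).
\]
This is a union of $15$ canonical links, and $\sum_{t=1}^h|A_t|\leq30\|\omega\|$. We show that $V(\alpha_t)\subseteq\core(A_t)$. The components of the sets $\core(A_t)$ containing the links $\alpha_t$ are then the required pieces.

If $h=1$, then $\alpha_1$ starts and ends with the same border edge $pa$. It has a subwalk from $p$ to $p$ and a subwalk from $a$ to $a$, each visiting all of $V(\alpha_1)$. A loose part would miss $p$ or $a$, contradicting Lemma \ref{walk}$(i)$. So $V(\alpha_1)$ is taut.

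If $h\geq2$, choose $s'\in\{t-2,t-1\}$ and $s\in\{t+1,t+2\}$ that are not multiples of $h$. The link $\gamma=\alpha_{s'+1}\cdots\alpha_{s-1}$ contains $\alpha_t$. Write its first edge as $a'p'$ and its last edge as $pa$. Lemma \ref{cap}, applied to $\alpha_s$ and $\beta_s$, gives a set $C\supseteq\{p,a\}$ all of whose loose parts contain $p$. Applied to the reversals of $\alpha_{s'}$ and $\beta_{s'}$, it gives a set $C'\supseteq\{p',a'\}$ all of whose loose parts contain $p'$.

Suppose $Y$ is a loose part of $C'\cup V(\gamma)\cup C$. If $a\in Y$, then $Y\cap C$ is a loose part of $C$ and contains $p$. This is impossible because $pa$ is a border edge. So $a\notin Y$, and likewise $a'\notin Y$. By Lemma \ref{walk}$(i)$, $Y$ misses $V(\gamma)$, which contains $p$ and $p'$. By Lemma \ref{taut}$(i)$, it then misses $C$ and $C'$ as well, a contradiction. Thus $C'\cup V(\gamma)\cup C$ is a taut subset of $A_t$.
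\end{proof}

\subsubsection{Joining Basic Pieces}

Fix a shortest path of $G[B]$ between any two basic pieces in the same component of $B$. Take three basic pieces $X,X',X''$ in one component, not necessarily distinct, together with the fixed paths from $X$ to $X'$ and from $X'$ to $X''$. If the union has at least $k$ colors, we call it a {\em piece}. Let $\mathcal P(W)$ be the family of all pieces, and put $c_0=544$.

\begin{theorem}\label{piece}
Let $W$ be $(k-2)$-dominating. The family $\mathcal P(W)$ can be listed in polynomial time, and its members are connected and $W$-supported. For every $W$-supported set $X^*$, there is a subfamily $\mathcal Q$ with $\sum_{X\in\mathcal Q}|X|\leq c_0|X^*|$ such that

$(i)$ every color of $X^*$ is a color of a member of $\mathcal Q$, and

$(ii)$ every cut of $W$ crossed by $X^*$ is crossed by a member of $\mathcal Q$.
\end{theorem}
\begin{proof}
Pieces are $W$-supported by Lemma \ref{taut}. It suffices to treat one component $K$ of $X^*$, which is taut and has at least $k$ colors. If $|K|=1$, then $K$ is itself a piece. Otherwise Lemmas \ref{tour} and \ref{cutting} give basic pieces $X_1,\ldots,X_\nu$ of total size at most $180|K|$ that meet $K$ and have all its colors. By discarding some of them, we may assume that their color sets are distinct.

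Pick a node of $K$ in each $X_i$, and order the pieces by the first visits to these nodes in a traversal of a spanning tree of $K$. The fixed paths between consecutive pieces then have at most $2|K|$ edges in total. If $\nu\leq3$, all of them form one piece, which has every color of $K$. Otherwise let $\mathcal Q$ consist of the $\nu-2$ pieces formed by consecutive triples. Each has at least $k$ colors, since it contains two distinct color sets of size at least $k-1$. In both cases the total size is at most $3\cdot180|K|+2\cdot2|K|$, and $(i)$ holds.

Suppose $K$ crosses $(U,Z,U')$. If $\Gamma(X_i)\subseteq Z$, then $\Gamma(X_i)=Z$, so this happens for at most one $i$. Every other $X_i$ has a color in $U$ or in $U'$, and both sides occur. Hence there are $i,i'$ with $|i-i'|\leq2$ such that $X_i$ has a color in $U$ and $X_{i'}$ has a color in $U'$. Some member of $\mathcal Q$ contains both.
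\end{proof}

\subsection{Making a Set $k$-Connected}\label{connect}

We now round a covering program over the pieces by repeated sampling. Each sample merges a constant fraction of the components left by a separator, as in the standard analysis of network reliability \cite{Alon}.

\begin{lemma}\label{conn}
Let $S_0$ be a $(k-2)$-dominating set with $|S_0|>k$, and let $1\leq\tau\leq n$. In expected polynomial time, one can compute one of the following.

$(a)$ A set $S\supseteq S_0$ such that $G[S]$ is $k$-connected and $|S|\leq|S_0|+O(k\log n)\tau$.

$(b)$ An {\em obstruction}: a set $S\supseteq S_0$ with $S\setminus S_0$ being $S_0$-supported, and an explicit probability distribution $\mu$ on cuts of $S$, such that every $S$-supported set of size at most $\tau$ crosses a cut drawn from $\mu$ with probability at most $1/8$.
\end{lemma}
\begin{proof}
Start with $S=S_0$ and proceed in rounds, stopping when $G[S]$ is $k$-connected. In a round, let $\ell<k$ be the connectivity of $G[S]$. Consider the following program, with a variable $z_X\geq0$ for each $X\in\mathcal P(S)$:
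\begin{equation}\label{lp}
\min\sum_X|X|z_X\quad\mbox{s.t.}\quad\sum_{X\text{ crosses }\kappa}z_X\geq\frac{k-|Z|}{k-\ell}\quad\mbox{for all cuts $\kappa=(U,Z,U')$ of $S$.}
\end{equation}
The right-hand sides lie in $(0,1]$. To test a vector $z$, give each node of $G[S]$ capacity $1/(k-\ell)$, and add for each piece $X$ a node of capacity $z_X$ adjacent to $N_S(X)$. A constraint is violated exactly when a node set of capacity less than $k/(k-\ell)$ separates two nodes of $S$ in this graph. This is decided by minimum cut computations. So the ellipsoid method solves \eqref{lp} in polynomial time, and also gives an optimal dual solution $\eta$ of polynomial support and encoding length \cite[Chapter 6]{GLS}.

If \eqref{lp} is infeasible, testing the all-ones vector gives a cut that no piece crosses. By Theorem \ref{piece}, this cut alone is an obstruction. Suppose the optimum exceeds $8c_0\tau$. Then $\sum_\kappa\eta_\kappa>8c_0\tau$, while the cuts crossed by a piece $X$ have total $\eta$-weight at most $|X|$. By Theorem \ref{piece}, the cuts crossed by an $S$-supported set of size at most $\tau$ have weight at most $c_0\tau$. Normalizing $\eta$ gives an obstruction. In both cases we stop.

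Otherwise, add each piece $X$ to $S$ independently with probability $\min\{1,z_X\}$. The expected growth is at most $8c_0\tau$. By Lemma \ref{supp}$(ii)$, $S\setminus S_0$ remains $S_0$-supported.

To bound the number of rounds, put $\ell_0=0$, $j_i=\lfloor(k-\ell_i)/2\rfloor$ and $\ell_{i+1}=\ell_i+j_i+1$, until the value $k$ is reached. There are at most $1+\log_2k\leq k$ such phases, and $\sum_ij_i\leq k$. Suppose the connectivity is at least $\ell_i$ when phase $i$ starts. Call $Z^*\subseteq V$ a {\em threat} if $|Z^*|\leq\ell_i+j_i$ and $G[S]-Z^*$ is disconnected at that time. No other set of this size can become a separator later. A threat has at most $j_i$ nodes outside $S$, so by Lemma \ref{count} there are at most $2^kn^{O(j_i+k^{2/3})}$ threats.

Fix a threat $Z^*$. Let $q$ be the current number of components of $G[S]-Z^*$, and put
\[
\phi=(q-1)2^{|Z^*\setminus S|}\leq n2^k,
\]
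with $\phi=0$ once the procedure has stopped. Consider a round with $q\geq2$ that enlarges $S$ to $S'$. Each of the $q$ components is one side of a cut with middle set $Z^*\cap S$, whose right-hand side in \eqref{lp} is at least $1/2$. So a chosen piece joins it to another component with probability at least $1-e^{-1/2}>1/3$. If $q'$ is the number of components of $G[S']-(Z^*\cap S)$, then $\mathbb E[q']\leq5q/6$. Thus $\rho=(q'-1)/(q-1)\leq1$ has expectation at most $5/6$.

If the new nodes avoid $Z^*$, then $\phi$ is multiplied by $\rho$. Otherwise $|Z^*\setminus S|$ drops and $q$ does not grow, so $\phi$ is at least halved. In either case the factor is at most $(1+\rho)/2$, whose expectation is at most $11/12$.

By the union bound, after $N_i=O(k+(j_i+k^{2/3})\log n)$ rounds the probability that some threat has $\phi>0$ is at most $1/(4k)$. Hence, with probability at least $3/4$, the procedure stops within
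\[
N=\sum_iN_i=O(k\log k+k\log n+k^{2/3}\log k\log n)=O(k\log n)
\]
rounds. By Markov's inequality, $S$ grows by at most $32c_0N\tau$ in the first $N$ rounds with probability at least $3/4$. If either event fails, we restart from $S_0$. The expected number of attempts is at most two.
\end{proof}

\subsection{Choosing the Dominators}\label{learn}

Fix $\tau\geq k+1$ and a set $R$ of $k+1$ nodes. A {\em target} is a $(k,m)$-CDS $O$ with $R\subseteq O$ and $|O|\leq\tau$. By Lemma \ref{supp}$(iii)$, if $O$ is a target and $W\supseteq R$, then $O\setminus W$ is $W$-supported. We regard a vector $x\in\mathbb Q^V$ as an estimate of the indicator vector $\chi_O$, and put
\[
H=R\cup\{v:x_v\geq1/4\},\qquad L=\{v\notin H:|N_H(v)|<m\}.
\]
We first dominate $L$ in such a way that every side of every cut contains a node of $H\cup L$.

\begin{lemma}\label{dom}
In polynomial time, one can either conclude that there is no target, or find an $m$-dominating set $S\supseteq H$ with $|S|\leq|H|+O(k\log n)\tau$ such that
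\begin{equation}\label{ground}
\mbox{for every small $Z$, every component of $G[S]-Z$ meets $H\cup L$.}
\end{equation}
\end{lemma}
\begin{proof}
Start with $S=H$ and repeat the following step $m$ times. The set $W=S\cup L$ is $m$-dominating. Let $D$ be the set of nodes in $L\setminus S$ with fewer than $m$ neighbors in $S$. Form a set cover instance on $D$. A piece $X\in\mathcal P(W)$ covers its neighbors in $D$, at cost $|X|$. A node $v\in L\setminus S$ covers the nodes of $D$ equal or adjacent to it, at cost one.

If $O$ is a target, every node of $D$ lies in $O\setminus S$ or has a neighbor there. So the nodes of $(O\cap L)\setminus S$, together with the pieces given by Theorem \ref{piece} for $O\setminus W$, form a cover of cost at most $c_0\tau$. The greedy algorithm \cite{Chvatal} then finds a cover of cost at most $c_0\tau(1+\ln n)$. If it does not, there is no target.

Add the chosen nodes and pieces to $S$. For each node of a chosen piece, also add two of its neighbors in $L$, or all of them if it has fewer than two. The set grows by at most three times the cost of the cover. Every node of $D$ enters $S$ or gains a neighbor in $S$. After $m$ steps, $S$ is therefore $m$-dominating and has the stated size.

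It remains to check that a step preserves \eqref{ground}. Let $y\notin Z$ lie in a chosen piece $X$. Some path avoiding $Z$ leads from $y$ through $X$ to a node $w\in W$. If $w$ belongs to the enlarged set $S$, then it lies in $L$ or in the old set $S$, and we are done. Otherwise $w$ is a node of $L$ that was not added. Its predecessor on the path then has two neighbors in $L\cap S$. It also has at least $m\geq k-2$ neighbors in $H$, because it lies outside $H\cup L$. One of these $k$ neighbors is outside $Z$.
\end{proof}

\begin{lemma}\label{trial}
Given $R,\tau,x$, in expected polynomial time one can do one of the following: find a $(k,m)$-CDS of size $O(k\log n)\tau$; conclude that there is no target; or find an affine function $g:\mathbb R^V\to\mathbb R$ with
\begin{equation}\label{sep}
\|\nabla g\|_2^2\leq2,\qquad g(x)\geq1/4,\qquad g(\chi_O)\leq1/8\ \mbox{ for every target $O$.}
\end{equation}
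\end{lemma}
\begin{proof}
If $|H\setminus R|>8\tau$, let $g(y)$ be the average of $y_v$ over $v\in H\setminus R$. Otherwise $|H|\leq9\tau$. Apply Lemma \ref{dom}, and then apply Lemma \ref{conn} to the resulting set. Outcome $(a)$ is the desired $(k,m)$-CDS. So suppose we obtain an obstruction $(S,\mu)$. Since the added nodes form a supported set, $S$ still satisfies \eqref{ground}.

Let $\kappa=(U,Z,U')$ be a cut in the support of $\mu$. Name its sides so that $U'$ meets $R$, and choose $u\in U\cap(H\cup L)$ by \eqref{ground}. Define
\[
g_\kappa(y)=\begin{cases}1,&u\in R,\\ y_u,&u\in H\setminus R,\\ 1-\frac1r\sum_{v\in Z'}y_v,&u\in L,\end{cases}
\]
where in the last case $r=m-|N_{Z\cap H}(u)|\geq1$ and $Z'=N_{Z\setminus H}(u)$. Because $m\geq k-2$, we have
\[
|Z'|\leq k-1-(m-r)\leq r+1\leq2r.
\]
Also $x_v<1/4$ on $Z'$. In all three cases it follows that $\|\nabla g_\kappa\|_2^2\leq2$ and $g_\kappa(x)\geq1/4$.

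Let $O$ be a target. Clearly $g_\kappa(\chi_O)\leq1$. Suppose $O\setminus S$ does not cross $\kappa$. The node of $R$ in $U'$ is attached in the sense of Lemma \ref{attach}, so $u$ is not. Thus $u\notin O$, and $u$ has at least $m$ neighbors in $O\cap Z$. In particular $u\notin R$, and if $u\in L$, then $|O\cap Z'|\geq r$. Hence $g_\kappa(\chi_O)\leq0$.

Put $g=\sum_\kappa\mu(\kappa)g_\kappa$. Then $g(\chi_O)$ is at most the probability that $O\setminus S$ crosses a cut drawn from $\mu$. This is at most $1/8$, and \eqref{sep} follows.
\end{proof}

\begin{corollary}\label{rooted}
Start with $x=0$, and replace $x$ by $x-\frac1{16}\nabla g$ whenever Lemma \ref{trial} returns a function $g$. If a target exists, a $(k,m)$-CDS of size $O(k\log n)\tau$ is found within $128\tau+1$ calls.
\end{corollary}
\begin{proof}
Fix a target $O$. Initially $\|x-\chi_O\|_2^2\leq\tau$. By \eqref{sep}, an update changes this quantity by
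\[
-\frac18\bigl(g(x)-g(\chi_O)\bigr)+\frac1{256}\|\nabla g\|_2^2\leq-\frac1{64}+\frac1{128}=-\frac1{128}.
\]
So there are at most $128\tau$ updates.
\end{proof}

\subsection{When No Part of an Optimal Solution Is Known}\label{roots}

Trying all sets $R$ would take time $n^{O(k)}$. The next lemma reduces the candidates to polynomially many.

\begin{lemma}\label{list}
Given $\tau\geq k+1$, in expected polynomial time one can compute a list $\mathcal Z$ of small sets, of polynomial length, and possibly a $(k,m)$-CDS $C$, with the following property. If $O$ is a $(k,m)$-CDS with $|O|\leq\tau$, then either some $Z\in\mathcal Z$ has $|Z\cap O|\geq m$, or $C$ is found and has size $O(k\log n)\tau$.
\end{lemma}
\begin{proof}
Start with any set $T$ of $k+1$ nodes. The {\em deficiency} of $u\notin T$ is $\max\{0,k-|N_T(u)|\}$. While the total deficiency $f$ is positive, put $N_T(u)$ into $\mathcal Z$ for every node $u$ of positive deficiency, and add to $T$ a node that decreases $f$ the most. The final set $T$ is $k$-dominating. Apply Lemma \ref{conn} to it. In outcome $(a)$, return the resulting set as $C$. In outcome $(b)$, put the middle sets of all cuts in the support of $\mu$ into $\mathcal Z$.

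Suppose no member of $\mathcal Z$ contains $m$ nodes of $O$. At any step, consider a node $u$ of deficiency $d\geq1$. If $u\in O$, adding $u$ removes this deficiency. Otherwise $u$ has a neighbor in $O\setminus T$, by our supposition. It also has at least $m-(k-d)\geq d-2$ such neighbors, and hence at least $d/3$. Summing over $u$, some node of $O\setminus T$ decreases $f$ by at least $f/(3\tau)$. As $f\leq kn$ initially, we end with $|T|=O(\tau\log n)$.

If there were an obstruction $(S,\mu)$, then $O\setminus S$ would be $S$-supported by Lemma \ref{supp}$(iii)$. It would fail to cross some cut in the support of $\mu$. By Lemma \ref{attach}, the middle set of that cut would contain $m$ nodes of $O$, contrary to our supposition. So outcome $(a)$ occurs.
\end{proof}

\subsection{The Complete Algorithm}

Algorithm \ref{alg} puts the parts together.

\begin{algorithm}[h!]
\caption{}\label{alg}
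Input: A graph $G$ and positive integers $k,m$ with $m\in\{k-2,k-1\}$.

Output: A $(k,m)$-CDS of $G$, if one exists.
\begin{algorithmic}[1]
\For{$\tau=k+1$ to $n$}
  \State Compute $\mathcal Z$ by Lemma \ref{list}, and record $C$ if it is found.
  \For{each $R$ with $|R|=k+1$ and $|R\cap Z|\geq k-2$ for some $Z\in\mathcal Z$}
    \State $x\leftarrow0$.
    \For{$i=1$ to $128\tau+1$}
      \State Apply Lemma \ref{trial} to $R,\tau,x$.
      \If{a function $g$ is returned}
        \State $x\leftarrow x-\frac1{16}\nabla g$.
      \Else
        \State Record the solution, if there is one, and go to the next $R$.
      \EndIf
    \EndFor
  \EndFor
\EndFor
\State Return a smallest recorded solution, or report that there is none.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{main}
Let $k$ and $m$ be positive integers, given as part of the input, with $m\in\{k-2,k-1\}$. Algorithm \ref{alg} runs in expected polynomial time. If $G$ has a $(k,m)$-CDS, the algorithm always returns one of size $O(k\log n)\cdot opt$, where $opt$ is the minimum size.
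\end{theorem}
\begin{proof}
Every recorded set is a $(k,m)$-CDS. Let $O$ be an optimal solution and consider $\tau=|O|$. By Lemma \ref{list}, either a solution of the required size is recorded at once, or some $Z\in\mathcal Z$ contains $k-2$ nodes of $O$. In the second case, one of the sets $R$ is contained in $O$, since $|O|\geq k+1$. Corollary \ref{rooted} then applies.

Each $Z$ gives at most $kn^3$ sets $R$. The function $g$ depends on $x$ only through $H$, and its encoding length is bounded by a polynomial in $n$. So $x$ keeps polynomial encoding length, and the expected running time is polynomial.
\end{proof}

\section{Inapproximability}\label{lower}

In the {\em minimum monotone satisfying assignment} problem, one is given a formula built from variables by AND and OR gates. The task is to satisfy it with the fewest true variables. Dinur and Safra \cite{DinurSafra} proved that, for every $\varepsilon>0$, it is NP-hard to approximate this problem within $2^{\log^{1-\varepsilon}s}$, where $s$ is the size of the formula. If $m\leq k-3$, a node can be fully dominated and still need three more neighbors in order to join the backbone. This is enough to simulate an AND gate.

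\begin{theorem}\label{hard}
Fix $k,m$ with $1\leq m\leq k-3$. For every $\varepsilon>0$, it is NP-hard to approximate the minimum $(k,m)$-CDS within $2^{\log^{1-\varepsilon}n}$.
\end{theorem}
\begin{proof}
Write the formula as a tree with binary gates and $s$ nodes. We may assume $s>10k$. Add a node $v_0$ as the parent of the root. For every variable $y$, add a path $Q_y$ on $2s$ nodes. Join each leaf labeled $y$ to two nodes of $Q_y$, using each node of $Q_y$ at most once. The resulting graph $F$ has maximum degree three.

Give OR gates and leaves the demand $b(v)=2$, and let the demand of every other node be its degree in $F$. Call $X\subseteq V(F)$ {\em valid} if $v_0\in X$ and every $v\in X$ has at least $b(v)$ neighbors in $X$.

If a valid set $X$ meets $Q_y$, it contains all of $Q_y$. Set $y$ true exactly in this case. A leaf in $X$ has a neighbor in $X$ on its path, so it is true. An AND gate in $X$ has both children in $X$, and an OR gate in $X$ has at least one. The root is in $X$. Hence the formula is satisfied, with at most $|X|/(2s)$ true variables.

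Conversely, take a satisfying assignment with $w$ true variables. Select $v_0$ and the root. Recursively select both children of each selected AND gate and one true child of each selected OR gate. For every true variable $y$, also select $Q_y$ and all leaves labeled $y$. This gives a valid set of size at most $2sw+s+1$.

To build $G$, assign labels $1,\ldots,10$ to the nodes of $F$ so that distinct nodes within distance two have different labels. Add a clique $K$ consisting of ten blocks of $k$ nodes. Join each node $v$ with label $i$ to exactly $k-b(v)\geq m$ nodes of block $i$. Finally, add a node $v^*$ adjacent to $v_0$ and to $m-1$ nodes of $K$. Then $n=O(s^2)$.

Let $C$ be a $(k,m)$-CDS. Since $v^*$ has degree $m<k$, it is not in $C$, and so $v_0\in C$. Every node of $G[C]$ has degree at least $k$, so $C\cap V(F)$ is valid. Conversely, if $X$ is valid, then $X\cup K$ is $m$-dominating. Each $v\in X$ has $k-b(v)$ edges to its own block, and $b(v)$ paths of length two to distinct other blocks through its neighbors in $X$. These $k$ paths share only $v$, so $G[X\cup K]$ is $k$-connected.

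If $w^*\geq1$ is the optimum for the formula, then $opt\leq2sw^*+s+1+10k\leq4sw^*$. A $(k,m)$-CDS of size $\varrho\cdot opt$ therefore gives a satisfying assignment with at most $2\varrho w^*$ true variables. The theorem follows from the result of Dinur and Safra, applied with $\varepsilon/2$.
\end{proof}

\begin{corollary}
Fix positive integers $k,m$, and assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$. If $m\geq k-2$, the best ratio achievable for the minimum $(k,m)$-CDS in randomized polynomial time is $\Theta(\log n)$. If $m\leq k-3$, no ratio $2^{\log^{1-\varepsilon}n}$ with $\varepsilon>0$ is achievable.
\end{corollary}
\begin{proof}
In view of \cite{Zhang} and Theorems \ref{main} and \ref{hard}, only the logarithmic lower bound remains. We use the usual reduction from set cover, which is NP-hard to approximate within a constant times the logarithm of the instance size \cite{DinurSteurer}. Form a clique on the sets and $k+m$ extra nodes. Join each element to the sets containing it and to $m-1$ extra nodes. A cover together with the extra nodes is a $(k,m)$-CDS. Conversely, a $(k,m)$-CDS contains, for each element, either that element or a set containing it. So it gives a cover of no larger size.
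\end{proof}

\section{Conclusion}\label{con}

The minimum $(k,m)$-CDS problem keeps its logarithmic approximability when the connectivity requirement exceeds the domination requirement by one or two, and loses it when the excess is three. Several questions remain. Our algorithm is randomized, and the degree of its polynomial running time, although independent of $k$, is far too large for practical use. We do not know whether the factor $k$ in the ratio can be removed when $m<k$. Finally, the proof of Theorem \ref{piece} charges walks by their number of nodes, so our algorithm covers only the unweighted problem.

\end{document}
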